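\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the tightness of an SDP relaxation of sparse graph matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ling~\cite{Ling} asked when the standard SDP relaxation of the quadratic assignment problem is tight on random instances. We study this question for two correlated Erd\H{o}s--R\'enyi graphs on $n$ vertices, whose average degree $d$ lies between a large power of $\log n$ and a small power of $n$. Let $\epsilon$ be the fraction of the edges of one graph that are missing from the other. We prove that tightness is lost when $\epsilon$ is of order $(\log d/\log n)^2$. The SDP recovers the planted matching below $\frac32\pi^2$ times this quantity, and it has no integral solution above $8\pi^2$ times this quantity. Recovery survives adversarial edits of the same order.
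\end{abstract}

\section{Introduction}

Graph matching is the task of aligning the vertices of two graphs so that as many edges as possible coincide. For adjacency matrices $A$ and $B$ of size $n$, it is the quadratic assignment problem
\begin{equation}\label{qap}
\max_{\sigma\in S_n}\ \sum_{i,j=1}^n A_{ij}B_{\sigma(i)\sigma(j)}.
\end{equation}
This problem is NP-hard. On random inputs, there are efficient algorithms that find a planted alignment by comparing statistics of the vertices~\cite{DMWX,MWXY}. Their output carries no proof that it solves \eqref{qap}, and their guarantees depend on the noise being random.

A convex relaxation can address both points. If its solution happens to be a permutation, then that permutation solves \eqref{qap}, and duality supplies the proof. We then call the relaxation tight. The relaxation studied here is the SDP of Zhao, Karisch, Rendl and Wolkowicz~\cite{ZKRW}, in the form given by Povh and Rendl~\cite{PR}.

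\subsection{Integrality of convex relaxations of graph matching}

How much noise can a tight relaxation withstand? We ask this in the standard random model.

\begin{definition}[$(n,d,\epsilon)$-correlated Erd\H{o}s--R\'enyi model]
Put $p:=d/n$ and fix a planted permutation $\sigma$. The pairs $(A_{ij},B_{\sigma(i)\sigma(j)})$ with $i<j$ are independent. Each coordinate is Bernoulli$(p)$, and both equal $1$ with probability $(1-\epsilon)p$.
\end{definition}

Table~\ref{table} lists guarantees for sparse graphs in this model. Relaxing to doubly stochastic matrices is not tight in the presence of noise~\cite{Lyz}, although such relaxations can succeed after rounding; see~\cite{FMWX}, and~\cite{MVVW} for Gaussian inputs. For the SDP, deterministic conditions for tightness were found by Ling~\cite{Ling} and by Chen and Soh~\cite{CS}. Ling's condition involves the smallest gap between eigenvalues of $A$, and it fails once the two graphs differ in a single edge. He asked for dual certificates that exploit the randomness of the input, and for the measure of signal to noise that governs tightness.

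Robustness is a related open issue. Ameen and Hajek~\cite{AH} observed that common matching algorithms break down under small corruptions. Li~\cite{Li} gave an efficient algorithm for dense Gaussian inputs that tolerates a corrupted principal minor on $o(n/\log^{20}n)$ vertices. We know of no earlier guarantee of either kind, tightness under noise or efficient matching under adversarial edits, for graphs of degree $n^{o(1)}$.

\begin{table}
\begin{center}
\begin{tabular}{llll}\hline
\textbf{Method}&\textbf{Sufficient condition}&\textbf{Certificate?}&\textbf{Reference}\\ \hline\hline
Rounded QP&$\epsilon\le(\log n)^{-C}$&No&\cite{FMWX}\\
Degree profiles&$\epsilon\le c(\log n)^{-2}$&No&\cite{DMWX}\\
Counting trees&$(1-\epsilon)^2\ge0.339$&No&\cite{MWXY}\\ \hline
SDP&$\epsilon=0$ and a spectral condition&Yes&\cite{Ling}\\
&$\epsilon\le(\frac32\pi^2-\eta)(\log d/\log n)^2$&Yes&Theorem~\ref{main}\\ \hline
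\end{tabular}
\end{center}
\caption{\label{table}Polynomial-time recovery guarantees for sparse correlated Erd\H{o}s--R\'enyi graphs of at least polylogarithmic degree. The third column records whether the method also proves that its output solves \eqref{qap}.}
\end{table}

Our main result gives both, and it determines the order of the noise level at which the SDP stops being tight.

\begin{theorem}[Main result]\label{main}
For every $\eta\in(0,1)$ there is $C$ with the following property. Suppose $n\ge C$ and $(\log n)^C\le d\le n^{1/C}$, and put
\[
D:=\frac{\log n}{\log d}.
\]
Under the $(n,d,\epsilon)$-correlated Erd\H{o}s--R\'enyi model, the following hold with probability at least $1-\eta$.
\begin{itemize}
\item[(a)] Let $\epsilon'\ge0$ satisfy $\epsilon+8\epsilon'\le(\frac32\pi^2-\eta)D^{-2}$. Then the planted permutation is the unique solution of the SDP \eqref{sdp}. This remains true after any modification of the two graphs that adds or deletes at most $\epsilon'd$ edges at each vertex.
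\item[(b)] If $\epsilon\ge(8\pi^2+\eta)D^{-2}$, then no permutation is a solution of the SDP.
\item[(c)] If $\epsilon\le D^{-2}$ and any $m$ edges are added or deleted, then every solution $X$ of the SDP has $X_{i\sigma(i),i\sigma(i)}>1/2$ for all but at most $mD^2/d$ vertices $i$.
\end{itemize}
\end{theorem}

In particular, the probability tends to $1$ when $\log\log n\ll\log d\ll\log n$. In that range the SDP is not tight at any constant noise level, even though the planted permutation can be found efficiently at small constant noise~\cite{MWXY}. By (c), rounding the SDP matches almost all vertices correctly after a fraction $o(D^{-2})$ of the edges is edited arbitrarily. The constants in (a) and (b) differ by a factor of $16/3$, and we do not identify a sharp constant.

The plan of the proof resembles the analysis of the $k$-means SDP by Iguchi, Mixon, Peterson and Villar~\cite{IMPV}. They force the planted solution into the nullspace of the dual matrix and let the multiplier of the nonnegativity constraint absorb the margins of the data. Tightness then reduces to comparing a spectral quantity, taken away from the planted solution, with the smallest margin. Theorem~\ref{det} is the analogous comparison for graph matching. Their multiplier has rank-one blocks, whereas we obtain ours by thresholding correlations between counts of long walks. This shows that a competitor of the planted solution cannot correlate the walks of length greater than $D$ in the two graphs. An uncertainty principle then shows that it must lose a fraction of order $D^{-2}$ of the edges.

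Section~\ref{sec:background} states the SDP and the matrix inequalities that we cite. Section~\ref{sec:dual} gives the deterministic condition for tightness, and Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Background}\label{sec:background}

We write $\|\cdot\|$ for the spectral norm, $\one$ for the all-ones vector, and $J:=\one\one^\top$. Matrices of size $n^2$ are indexed so that $(A\otimes B)_{ia,jb}=A_{ij}B_{ab}$. The relaxation of \eqref{qap} is
\begin{equation}\label{sdp}
\begin{aligned}
\text{maximize}\quad&\langle A\otimes B,X\rangle\\
\text{subject to}\quad&\textstyle\sum_aX_{ia,ja}=\delta_{ij},\qquad\sum_iX_{ia,ib}=\delta_{ab},\\
&\langle J\otimes J,X\rangle=n^2,\qquad X\ge0,\qquad X\succeq0.
\end{aligned}
\end{equation}
We identify a permutation $\sigma$ with the feasible matrix $X_{ia,jb}=1\{\sigma(i)=a,\ \sigma(j)=b\}$. After relabeling, the planted permutation is the identity, and we call its matrix $X^*$.

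\begin{lemma}\label{feas}
Let $X$ be feasible and put $x_{ia}:=X_{ia,ia}$. Then $x$ is doubly stochastic, and
\[
\sum_{b'}X_{ia,jb'}=\sum_{j'}X_{ia,j'b}=x_{ia}\qquad\text{for all }i,a,j,b.
\]
\end{lemma}

\begin{proof}
The first claim is part of the constraints. Write $X_{ia,jb}=\langle v_{ia},v_{jb}\rangle$. Since $X\ge0$, the constraints make $v_{i1},\ldots,v_{in}$ orthogonal, so their sum is a unit vector. These $n$ unit vectors add up to a vector of length $n$, so each equals $v_0:=\frac1n\sum_{i,a}v_{ia}$. In the same way $\sum_jv_{jb}=v_0$. Both sums in the statement are therefore $\langle v_{ia},v_0\rangle=\langle v_{ia},\sum_{b'}v_{ib'}\rangle=x_{ia}$.
\end{proof}

The proof also shows that both relaxations in~\cite{Ling} have the same feasible set as \eqref{sdp}. We will use two inequalities for random matrices. Each applies to a nonsymmetric matrix through its symmetric dilation.

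\begin{theorem}\label{tools}
\mbox{}
\begin{itemize}
\item[(a)] \textup{(\cite[Theorem 1.1]{BaH})} Let $G$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent $\mathcal N(0,b_{ij}^2)$. For $0<\delta\le1/2$,
\[
\E\|G\|\le(1+\delta)\bigg(2\max_i\Big(\sum_jb_{ij}^2\Big)^{1/2}+6\max_{i,j}|b_{ij}|\sqrt{\frac{\log N}{\log(1+\delta)}}\bigg).
\]
\item[(b)] \textup{(\cite[Corollary 2.7]{BrH})} Let $Z$ be a sum of independent centered symmetric $N\times N$ matrices of norm at most $r$, and let $G$ be the centered Gaussian matrix with the same covariance. Put $s^2:=\|\E Z^2\|$ and $s_*^2:=\sup_{\|v\|=\|w\|=1}\E|\langle v,Zw\rangle|^2$. For a universal constant $C_0$ and every $t\ge0$,
\[
\Pr\Big(\|Z\|>\E\|G\|+C_0\big(s_*t^{1/2}+r^{1/3}s^{2/3}t^{2/3}+rt\big)\Big)\le Ne^{-t}.
\]
\end{itemize}
\end{theorem}

Finally, $U_\ell$ denotes the Chebyshev polynomial given by
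\[
U_\ell(2\cos\alpha)=\frac{\sin((\ell+1)\alpha)}{\sin\alpha},\qquad\sum_{\ell\ge0}U_\ell(\lambda)z^\ell=\frac1{1-z\lambda+z^2}.
\]
These polynomials are orthonormal for the semicircle law on $[-2,2]$, where $|U_\ell|\le\ell+1$. They satisfy $U_jU_k=U_{|j-k|}+U_{|j-k|+2}+\cdots+U_{j+k}$.

\section{Finding a dual certificate}\label{sec:dual}

The planted solution splits the indices $(i,a)$ into those with $i=a$ and those with $i\ne a$. We certify the resulting blocks separately. On the planted block, the dual matrix is the Laplacian of the common edges of $A$ and $B$, which annihilates the planted solution. The off-diagonal block is absorbed by nonnegativity, at the price of its row sums $(AB)_{ia}$. This leaves a margin for each pair $i\neq a$, and the last block must be dominated by the smallest of these margins.

To describe the last block, let $\Y$ be the set of matrices $Y\succeq0$ with $Y\ge0$ and $\Tr Y=1$ whose rows and columns $(i,i)$ vanish, and which satisfy
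\[
\sum_{b'}Y_{ia,jb'}\le Y_{ia,ia},\qquad\sum_{j'}Y_{ia,j'b}\le Y_{ia,ia}\qquad\text{for all }i,a,j,b.
\]
These inequalities force $Y_{ia,ib}=0$ for $a\ne b$ and $Y_{ia,ja}=0$ for $i\ne j$. Define
\[
\vartheta(M):=\max_{Y\in\Y}\langle M,Y\rangle.
\]

\begin{theorem}\label{det}
Let $A$ and $B$ be adjacency matrices, and put $z:=\min_{i\ne a}\big((AB)_{ii}-2(AB)_{ia}\big)$. Every feasible $X$ satisfies
\[
\langle A\otimes B,X^*-X\rangle\ge\big(z-\vartheta(A\otimes B)\big)\sum_{i\ne a}x_{ia}.
\]
In particular, $X^*$ is the unique solution of \eqref{sdp} if $\vartheta(A\otimes B)<z$.
\end{theorem}

\begin{proof}
Since $X\succeq0$, we have $X_{ii,jj}\le(x_{ii}+x_{jj})/2$. The planted block therefore contributes at most
\[
\sum_i(AB)_{ii}x_{ii}=\langle A\otimes B,X^*\rangle-\sum_{i\ne a}(AB)_{ii}x_{ia}
\]
to the objective. Lemma~\ref{feas} gives $X_{ia,jj}\le x_{ia}$, so the two off-diagonal blocks contribute at most $2\sum_{i\ne a}(AB)_{ia}x_{ia}$. By the same lemma, the last block is $\sum_{i\ne a}x_{ia}$ times a member of $\Y$. Adding the three bounds proves the inequality. If $\sum_{i\ne a}x_{ia}=0$, then Lemma~\ref{feas} forces $X=X^*$.
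\end{proof}

The function $\vartheta$ is subadditive, monotone in the entries, and at most the spectral norm. For $Y\in\Y$, the matrix $(\sum_{a,b}Y_{ia,jb})_{ij}$ is positive semidefinite with trace $1$, and the same holds with the two graphs exchanged. Hence
\begin{equation}\label{beta}
\vartheta(\beta\otimes J)\le\|\beta\|,\qquad\vartheta(J\otimes\beta)\le\|\beta\|
\end{equation}
for every $n\times n$ matrix $\beta$. Call a position $(ia,jb)$ \emph{generic} if $i\ne j$, $a\ne b$ and $\{i,j\}\ne\{a,b\}$. The next lemma lets us pass part of a matrix to the nonnegative multiplier before we take a spectral norm.

\begin{lemma}\label{cert}
If $|M_{ia,jb}-R_{ia,jb}|\le\beta_{ij}+\beta'_{ab}$ at all generic positions, where $\beta,\beta'\ge0$, then
\[
\vartheta(\pm M)\le3\|R\|+\|\beta\|+\|\beta'\|+2\max|M_{ia,jb}|.
\]
\end{lemma}

\begin{proof}
The nongeneric positions at which $Y\in\Y$ can be nonzero have the form $(ia,ia)$ or $(ia,ai)$. Since $Y\succeq0$, they carry total mass at most $2$, and there $|M-R|\le\max|M|+\|R\|$. Now use $|\langle R,Y\rangle|\le\|R\|$ and \eqref{beta}.
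\end{proof}

\section{Proof of main result}\label{sec:proof}

If Theorem~\ref{main} failed for some $\eta$, it would fail along a sequence of parameters with
\begin{equation}\label{regime}
n\to\infty,\qquad\frac{\log d}{\log\log n}\to\infty,\qquad D\to\infty.
\end{equation}
We therefore assume \eqref{regime} and prove the conclusions with high probability, meaning probability $1-o(1)$. \emph{Overwhelming} probability means $1-e^{-\Omega(\log^2n)}$. A quantity is \emph{negligible}, written $\negl$, if it is $O((\log n)^{-c})$ for every $c$, uniformly in all indices. Every fixed negative power of $d$ is negligible, while $D=o(\log n)$.

Fix a small $\zeta\in(0,1)$, on which implied constants may depend, and put
\[
L:=\lceil(1+\zeta)D\rceil,\qquad H:=\frac{A-p(J-I)}{\sqrt{d(1-p)}},\qquad H':=\frac{B-p(J-I)}{\sqrt{d(1-p)}}.
\]
The off-diagonal entries of $H$ and $H'$ are centered, have variance $1/n$, and are bounded by $d^{-1/2}$. Call a symmetric matrix with zero diagonal \emph{regular} if its entries are negligible, its rows have squared length $1+\negl$, and its norm is at most $2+\negl$. Bernstein's inequality and Theorem~\ref{tools}, with $\delta=n^{-1/2}$ and $t=\log^2n$, show that $H$ and $H'$ are regular with overwhelming probability.

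A \emph{walk} will always be a nonbacktracking walk in the complete graph on $\{1,\ldots,n\}$. Let $H^\gamma$ be the product of the entries of $H$ along the steps of $\gamma$. Let $N_\ell(H)_{ij}$ be the sum of $H^\gamma$ over the walks of length $\ell$ from $i$ to $j$. The link between such sums and Chebyshev polynomials is classical; see~\cite{FS}. We derive it from the weighted Ihara--Bass identity~\cite{WF}.

\begin{lemma}\label{cheb}
Let $H$ be regular and $1\le\ell=O(\log n)$. Then $\|N_\ell(H)-U_\ell(H)\|=\negl$ and $\|U_\ell(H)\|=O(\ell^2)$. Moreover, for every symmetric $W$ with zero diagonal,
\[
\Big\|\tfrac{\partial}{\partial t}N_\ell(H+tW)\big|_{t=0}\Big\|_F=O(\ell^4)\,\|W\|_F.
\]
\end{lemma}

\begin{proof}
Put $G:=\sum_\ell z^\ell N_\ell(H)$, and let $G_{iu;j}$ be the part of $G_{ij}$ from walks whose first step is $i\to u$. Then $G_{iu;j}=zH_{iu}(G_{uj}-G_{ui;j})$. Solve this together with the equation for $G_{ui;j}$, and substitute into $G_{ij}=\delta_{ij}+\sum_uG_{iu;j}$. The result is
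\begin{equation}\label{ihara}
G=(I-K+S)^{-1},\qquad K_{ij}:=\frac{zH_{ij}}{1-z^2H_{ij}^2},\qquad S:=\operatorname{diag}\bigg(\sum_j\frac{z^2H_{ij}^2}{1-z^2H_{ij}^2}\bigg).
\end{equation}
For $|z|\le1$, we have $\|K-zH\|\le2\max_i\sum_j|H_{ij}|^3=\negl$ and $\|S-z^2I\|=\negl$. For $\lambda\in[-2,2]$, we have $|1-z\lambda+z^2|\ge(1-|z|)^2$. So on the disc $|z|\le\ell/(\ell+1)$, both $G$ and $(I-zH+z^2I)^{-1}$ are analytic with norm $O(\ell^2)$, and their difference is negligible. Cauchy's formula gives the first two claims. The derivative of $G$ in the direction $W$ is $G(\dot K-\dot S)G$. Here $\|\dot K\|_F=O(\|W\|_F)$, and $\|\dot S\|_F=O(\|W\|_F)$ by Cauchy--Schwarz in each row. Cauchy's formula gives the last claim.
\end{proof}

The same argument shows that moving $\lambda\in[-2,2]$ by a negligible amount changes $U_\ell(\lambda)$ negligibly. We may therefore treat eigenvalues of size at most $2+\negl$ as lying in $[-2,2]$.

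Call a walk \emph{long} if its length is at least $L$ and is $O(L)$. Consider a tuple of $q$ long walks, each assigned to $H$ or to $H'$. Its \emph{weight} is $n^{q/2}$ times the absolute value of the expected product of the $q$ corresponding monomials. The \emph{multiplicity} $\mu_f$ of an edge $f$ is the total number of times it is traversed. A walk in the tuple is \emph{clean} if it repeats no vertex (except that its endpoints may coincide), all its edges have multiplicity $2$, and one other walk contains all these edges.

\begin{lemma}\label{moments}
Prescribe the endpoints, lengths and assigned matrices of $q=O(\log n)$ long walks.
\begin{itemize}
\item[(a)] For $u\ge0$, the tuples with at least $u$ unclean walks have total weight at most $(\log n)^{O(q)}d^{-\zeta u/24}$.
\item[(b)] If $q=O(1)$ and no walk is closed, then the total weight of all tuples is $O(1)$. It is negligible unless the walks can be paired so that paired walks have the same length and the same set of endpoints.
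\end{itemize}
\end{lemma}

\begin{proof}
We may assume that all multiplicities are at least $2$. Call the prescribed endpoints \emph{roots}, and group the tuples into types by relabeling the other vertices. Suppose a type has $e$ distinct edges and $v$ nonroot vertices, and put
\[
\chi:=e-v,\qquad\kappa:=\sum_f(\mu_f-2),\qquad y:=\chi+\frac\kappa{2L}-\frac q2.
\]
An edge of multiplicity $\mu$ contributes a factor of size at most $n^{-1}d^{-(\mu-2)/2}$. So the type has total weight at most $n^{q/2-\chi}d^{-\kappa/2}$.

We claim that $y\ge0$ and that at most $3\kappa+6y$ walks are unclean. Reveal the walks step by step, in a uniformly random order, regarding the roots as already seen. Let $\chi_\gamma$ count the steps of $\gamma$ that follow a new edge to a vertex already seen, so that $\chi=\sum_\gamma\chi_\gamma$. A walk that reaches a new vertex must leave it along a new edge, and every walk ends at a root. Thus $\chi_\gamma\ge1$ whenever $\gamma$ has a new edge. It follows that $\E\chi_\gamma\ge1/\mu_f$ for each edge $f$ of $\gamma$, and hence $\E\chi_\gamma\ge m_\gamma$, where $m_\gamma$ is the mean of $1/\mu_f$ over the steps of $\gamma$. Also $\kappa=\sum_\gamma|\gamma|(1-2m_\gamma)\ge L\sum_\gamma(1-2m_\gamma)$. Therefore
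\[
y\ge\sum_\gamma(\E\chi_\gamma-m_\gamma)\ge0.
\]
At most $3\kappa$ walks use an edge of multiplicity at least $3$. Any other unclean walk has $m_\gamma=1/2$, and it falls into one of three cases. If it repeats an edge, then $\chi_\gamma\ge1$ always. If it shares edges with two other walks, then $\chi_\gamma\ge1$ with probability at least $2/3$. Otherwise it has one partner and repeats a vertex, and then $\chi_\gamma\ge2$ with probability at least $1/2$. Each case adds at least $1/6$ to $y$, which proves the claim. Since $n^{1/L}\le d^{1/(1+\zeta)}$, the weight of the type is at most
\[
n^{-y}n^{\kappa/2L}d^{-\kappa/2}\le d^{-\zeta(\kappa+2y)/4}.
\]

It remains to count types. In the union of the walks, every nonroot has degree at least $2$. Cut this graph at the roots and at the $b$ nonroots of degree at least $3$, leaving $s$ segments. Then $\chi=s-b$ and $3b\le2s$, so $s\le3\chi$. Walks traverse whole segments, and there are at most $2s+\kappa$ such traversals. A type is determined by the ends and lengths of the segments and by the list of traversals. Each item has $(\log n)^{O(1)}$ possibilities. So there are at most $(\log n)^{O(\chi+\kappa)}\le(\log n)^{O(q+\kappa+y)}$ types with given $\chi$ and $\kappa$. By \eqref{regime}, their total weight is at most $(\log n)^{O(q)}d^{-\zeta(\kappa+2y)/8}$. Summing over the $(\log n)^{O(1)}$ values of $(\chi,\kappa)$ with $\kappa+2y\ge u/3$ proves (a).

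For (b), part (a) lets us discard the tuples with an unclean walk. The rest consist of edge-disjoint pairs of identical paths, up to orientation. A pair of length $\ell$ contributes a factor at most $n\cdot n^{\ell-1}\cdot n^{-\ell}=1$.
\end{proof}

We record two consequences. First, apply (a) with $u=0$ and $q=2\lceil\log n\rceil$. By Markov's inequality, with high probability
\begin{equation}\label{entry}
\max_{i,j}\big(|N_\ell(H)_{ij}|+|N_\ell(H')_{ij}|\big)\le(\log n)^{O(1)}n^{-1/2}\qquad\text{for }L\le\ell=O(L).
\end{equation}
Second, call a quadruple of nonclosed long walks \emph{tangled} if one of them repeats a vertex, or if two of them share an edge but have different edge sets. Inside any larger tuple, a tangled quadruple contains an unclean walk. Take $k=\lceil\log n\rceil$ and apply (a) with $q=8k$ and $u=2k$. For any bounded deterministic coefficients $c$, this bounds the $2k$th moment of the sum below by $\negl^{2k}$. So with high probability, simultaneously for all $i\ne j$ and $a\ne b$,
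\begin{equation}\label{tangle}
n^2\sum_{\text{tangled}}c(\gamma_1,\gamma_2,\gamma_1',\gamma_2')\,H^{\gamma_1}H^{\gamma_2}H'^{\gamma_1'}H'^{\gamma_2'}=\negl,
\end{equation}
where $\gamma_1,\gamma_2$ run from $i$ to $j$ and $\gamma_1',\gamma_2'$ run from $a$ to $b$.

\begin{lemma}\label{mask}
Let $\Psi=\sum_e\xi_eK_e$, where the $\xi_e$ are independent and centered with variance $1$ and $|\xi_e|\le\sqrt{n/d}$, and the $n\times n$ matrices $K_e$ satisfy $\|\sum_et_eK_e\|_F\le\Lambda\|t\|$ for all $t$. Let $\Psi'$ be an independent matrix satisfying the same assumptions. Let $(\log n)^{-20}\le\theta\le1$. Let $\Gamma$ be a fixed zero-one matrix such that every block $(\Gamma_{ia,jb})_{a,b}$ has at most $\theta n$ ones in each row and column. Then with overwhelming probability,
\[
\big\|(\Psi_{ij}\Psi'_{ab}\Gamma_{ia,jb})\big\|=O(\Lambda^2\sqrt\theta\,n).
\]
\end{lemma}

\begin{proof}
Let $T_{ij}$ be fixed square matrices of a common size at most $n$. Suppose that $b_{ij}:=\|T_{ij}\|\le1$ and that the rows and columns of $(b_{ij}^2)$ sum to at most $\theta n$. We claim that the block matrix $Z:=(\Psi_{ij}T_{ij})$ has norm $O(\Lambda\sqrt{\theta n})$ with overwhelming probability.

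Let $G$ be the Gaussian matrix with the covariance of $Z$, and let $g_{ij}$ be independent standard Gaussians. The entries of $\Psi$ have covariance at most $\Lambda^2I$. So $\Lambda(g_{ij}T_{ij})$ is distributed as $G$ plus an independent centered matrix. By Jensen's inequality and an expansion of the trace,
\[
\E\|G\|^{2k}\le\Lambda^{2k}\,\E\Tr\big((g_{ij}T_{ij})(g_{ij}T_{ij})^\top\big)^k\le\Lambda^{2k}n^2\,\E\|(g_{ij}b_{ij})\|^{2k}.
\]
The second step uses, as in~\cite{HT}, that Gaussian monomials have nonnegative expectation. Take $k=\lceil\log n\rceil$. Theorem~\ref{tools}(a) and Gaussian concentration give $(\E\|G\|^2)^{1/2}=O(\Lambda\sqrt{\theta n})$. This also bounds the parameter $s$ in Theorem~\ref{tools}(b). Next, $s_*=O(\Lambda)$, because $\sum_{i,j}|\langle v_i,T_{ij}w_j\rangle|^2\le1$ for unit block vectors $v,w$. Finally $r\le\Lambda\sqrt{n/d}$, because $\|((K_e)_{ij}T_{ij})\|\le\|K_e\|_F\le\Lambda$. Taking $t=\log^2n$ proves the claim.

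For each $(i,j)$, the claim with scalar blocks shows that $(\Psi'_{ab}\Gamma_{ia,jb})_{a,b}$ has norm $O(\Lambda\sqrt{\theta n})$. Condition on $\Psi'$, normalize these matrices, and use them as the blocks $T_{ij}$ in the claim with $\theta=1$.
\end{proof}

The next lemma is the main step. It rests on the principle that thresholding a Gram matrix reduces its norm, which is familiar from sparse PCA~\cite{DM}. Our vectors are not independent, so we compute the threshold from one random set of edges and the retained entries from two others.

\begin{lemma}\label{long}
Fix an integer $r$. Let $\I$ be an interval of $\Theta(L)$ integers such that the members of $\I$ and $\I+r$ are at least $L$ and are $O(L)$. Then, in probability,
\[
\max_{Y\in\Y}\bigg|\frac1{|\I|}\sum_{\ell\in\I}\big\langle U_{\ell+r}(H)\otimes U_\ell(H'),Y\big\rangle\bigg|\to0.
\]
\end{lemma}

\begin{proof}
Define vectors in $\mathbb R^\I$ and their inner products by
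\[
\phi_{ij}:=\sqrt{n/|\I|}\,\big(N_{\ell+r}(H)_{ij}\big)_{\ell},\qquad\phi'_{ab}:=\sqrt{n/|\I|}\,\big(N_\ell(H')_{ab}\big)_{\ell},\qquad M_{ia,jb}:=\langle\phi_{ij},\phi'_{ab}\rangle.
\]
By Lemma~\ref{cheb}, it suffices to show $\vartheta(\pm M)\le o(n)$. Call an array \emph{small} if, with high probability, it is bounded at generic positions by $\beta_{ij}+\beta'_{ab}$, where $\beta,\beta'\ge0$ and $\E\|\beta\|_F^2+\E\|\beta'\|_F^2=o(n^2)$. By Lemma~\ref{cert} and \eqref{entry}, it is enough to find $R$ such that $|M-R|$ is small and $\E\|R\|=o(n)$.

\emph{Two approximations of $M$.} Independently label each pair of vertices $1$ with probability $1/L$, $2$ with probability $1/L$, and $0$ otherwise. Write $\E_\omega$ for the average over labels. Define $\tilde\phi$ and $\tilde\phi'$ like $\phi$ and $\phi'$, but multiply the term of each walk $\gamma$ by
\[
\frac{1\{\text{all steps of $\gamma$ have label }0\}}{(1-2/L)^{|\gamma|}}.
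\]
Define $\psi$ like $\phi$, with the multiplier
\[
\frac{1\{\text{one step of $\gamma$ has label $1$, and the others have label }0\}}{(|\gamma|/L)(1-2/L)^{|\gamma|-1}},
\]
and define $\psi'$ from $\phi'$ in the same way with label $2$ in place of $1$. All multipliers are $O(1)$. They have mean $1$ on paths, and they are independent on edge-disjoint walks. Put
\[
M^0_{ia,jb}:=\langle\tilde\phi_{ij},\tilde\phi'_{ab}\rangle,\qquad M^1_{ia,jb}:=\langle\psi_{ij},\psi'_{ab}\rangle.
\]

Fix a generic position and $h\in\{0,1\}$, and expand $\E_\omega(M^h-M)_{ia,jb}^2$ over quadruples of walks. In an untangled quadruple, the paths from $i$ to $j$ are edge-disjoint from the paths from $a$ to $b$. The average over labels then gives the coefficient
\[
\big(1+c\,1\{\gamma_1=\gamma_2\}\big)\big(1+c'\,1\{\gamma_1'=\gamma_2'\}\big)-1,
\]
where $c,c'=O(1)$ are the variances of the multipliers and depend only on the lengths. By \eqref{tangle}, we may use this formula for the tangled quadruples as well, at negligible cost. It vanishes unless the two copies of $M^h-M$ use the same $\ell$. Hence, with high probability, at all generic positions
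\[
\E_\omega(M^h-M)^2_{ia,jb}\le\frac{O(1)}{|\I|^2}\sum_{\ell\in\I}w_{ij,\ell}\,w'_{ab,\ell}+\negl,\qquad w_{ij,\ell}:=nN_{\ell+r}(H)_{ij}^2+n\sum_\gamma(H^\gamma)^2.
\]
Here $\gamma$ runs over the walks of length $\ell+r$ from $i$ to $j$, and $w'$ is defined likewise from $H'$ and length $\ell$. Lemma~\ref{moments}(b) bounds the second moments of $w$ and $w'$ by $O(1)$. Since $ww'\le w^2+w'^2$ and $|\I|\to\infty$, the array $\E_\omega|M^h-M|$ is small.

\emph{The threshold.} Put $\tau:=L^{-1/16}$, $\theta:=L^{-20}$ and $k:=164$. Call a vertex $a$ \emph{crowded} if some unit vector $v$ has $|\langle v,\tilde\phi'_{ab}\rangle|>\tau^2$ for more than $\theta n$ vertices $b\ne a$. In that case, Cauchy--Schwarz for $k$th tensor powers gives
\[
L^{-81}=\theta^2\tau^{4k}\le\bigg(\frac1n\sum_{b\ne a}\langle v,\tilde\phi'_{ab}\rangle^k\bigg)^2\le\frac1{n^2}\sum_{b,b'\ne a}\langle\tilde\phi'_{ab},\tilde\phi'_{ab'}\rangle^k.
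\]
Expand the right side and apply Lemma~\ref{moments}(b). For $b\ne b'$, only the $O(|\I|^{k/2})$ choices of lengths that pair up are not negligible. The terms with $b=b'$ contribute $O(1/n)$. So the expectation is $O(L^{-82})$, and $a$ is crowded with probability $O(1/L)$. The same lemma bounds every fixed moment of $\|\phi_{ij}\|$, $\|\phi'_{ab}\|$ and $\|\tilde\phi_{ij}\|$ by $O(1)$. Thus the events
\[
\mathcal E_{ij}:=\{\|\tilde\phi_{ij}\|>1/\tau\},\qquad\mathcal E'_{ab}:=\{a\text{ or }b\text{ is crowded}\}
\]
have probability $O(1/L)$.

Set $\Gamma_{ia,jb}=1$ if $i\ne j$, $a\ne b$, $|M^0_{ia,jb}|>\tau$, and neither event occurs. Otherwise set it to $0$. Since $\tilde\phi'_{ab}=\tilde\phi'_{ba}$, each block of $\Gamma$ has at most $\theta n$ ones in every row and column. Define $R:=\E_\omega[M^1\circ\Gamma]$, where $\circ$ is the entrywise product. At a generic position,
\[
|M-M^1\circ\Gamma|\le\tau+|M-M^0|+|M-M^1|+(1_{\mathcal E_{ij}}+1_{\mathcal E'_{ab}})\|\phi_{ij}\|\|\phi'_{ab}\|.
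\]
We have $1_{\mathcal E_{ij}}\|\phi_{ij}\|\|\phi'_{ab}\|\le L^{1/8}1_{\mathcal E_{ij}}\|\phi_{ij}\|^2+L^{-1/8}\|\phi'_{ab}\|^2$, and both terms have second moment $O(L^{-1/4})$. The event $\mathcal E'_{ab}$ is handled symmetrically. Averaging over the labels shows that $|M-R|$ is small.

\emph{The norm of $R$.} Let $H_0$ and $H_1$ be the parts of $H$ with labels $0$ and $1$. The matrix $(1-2/L)^{-1/2}H_0$ has independent centered entries of variance $1/n$ and size $O(d^{-1/2})$. So it is regular with overwhelming probability, as is its counterpart for $H'$. Condition on the labels and on the entries of both graphs with label $0$. This fixes $\Gamma$. Coordinate $\ell$ of $\sqrt{|\I|}\,\psi$ is a bounded multiple of the derivative of $N_{\ell+r}$ at $H_0$ in the direction $\sqrt nH_1$. By Lemma~\ref{cheb} and homogeneity, it has the form required in Lemma~\ref{mask}, with $\Lambda=O(L^4)$. The same holds for $\psi'$, which is conditionally independent of $\psi$.

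Averaging Lemma~\ref{mask} over $\ell$ gives $\|M^1\circ\Gamma\|=O(L^8L^{-10}n)$ with overwhelming probability. This norm is always at most $n^{O(L)}=e^{o(\log^2n)}$. Hence $\E\|R\|=O(n/L^2)$.
\end{proof}

To turn Lemma~\ref{long} into a statement about single edges, we use an uncertainty principle due to Bohman~\cite{Boh}. We include its short proof.

\begin{lemma}\label{bohman}
Let $\nu$ be a finite measure on $\mathbb R$ such that $\varphi(u):=\int\cos(ut)\,d\nu(t)$ vanishes for $|u|\ge1$. Then $\int t^2\,d\nu\ge\pi^2\nu(\mathbb R)$.
\end{lemma}

\begin{proof}
We may assume that $\nu$ is symmetric with finite second moment. It then has a continuous density $f\ge0$. The function $g:=-\varphi''-\pi^2\varphi$ is continuous and vanishes for $|u|\ge1$. Its Fourier transform is $2\pi(t^2-\pi^2)f(t)$. The nonzero Fourier coefficients of the periodic function $\sum_j(-1)^jg(u+j)$ are values of this transform at odd multiples of $\pi$, and these are nonnegative. By Fej\'er's theorem, its value $g(0)$ at the origin is nonnegative.
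\end{proof}

\begin{lemma}\label{theta}
With high probability, $\vartheta(A\otimes B)\le d\big(1-(\frac32\pi^2-o(1))L^{-2}\big)$.
\end{lemma}

\begin{proof}
Entrywise, $A\otimes B\le d(1-p)H\otimes H'+p(A\otimes J+J\otimes B)$. By \eqref{beta}, the second term contributes $O(pd)$, and $p$ is negligible. So it suffices to bound $\vartheta(H\otimes H')$.

Let $Y\in\Y$ attain this maximum. Choose eigenvectors $v$ of $H$ and $v'$ of $H'$ from orthonormal eigenbases, with probability $(v\otimes v')^\top Y(v\otimes v')$. Let $\lambda,\lambda'$ be their eigenvalues, and write $\E_Y$ for the resulting expectation. Then $\E_Yf(\lambda)g(\lambda')=\langle f(H)\otimes g(H'),Y\rangle$. In particular $\E_Y\lambda^2=\sum_{i,a}(H^2)_{ii}Y_{ia,ia}=1+\negl$, and likewise for $\lambda'$. Therefore
\[
\vartheta(H\otimes H')=1-\tfrac12\E_Y(\lambda-\lambda')^2+\negl.
\]
We must show that $Q_n:=L^2\E_Y(\lambda-\lambda')^2\ge3\pi^2-o(1)$ with high probability.

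We use Lemma~\ref{long} for all fixed shifts $r$ and all fixed translates of the intervals $[uL,u'L]$ with rational $1<u<u'$. These are countably many convergences in probability. Every subsequence thus has a further subsequence along which all of them, and regularity, hold almost surely. Fix such an outcome. It suffices to prove that every finite limit point $Q$ of $Q_n$ is at least $3\pi^2$.

Up to negligible errors, write $\lambda=2\cos\alpha$ and $\lambda'=2\cos\alpha'$ with $\alpha,\alpha'\in[0,\pi]$. Put $t:=L(\alpha-\alpha')$ and define a measure $\nu_n$ by
\[
\int f\,d\nu_n:=\E_Y\big[4\sin^2\alpha\,f(t)\big].
\]
Its mass is $\E_Y(4-\lambda^2)\to3$. By concavity, $\sin\frac{\alpha+\alpha'}2\ge\frac12\sin\alpha$, so $|\lambda-\lambda'|\ge\frac2\pi|\alpha-\alpha'|\sin\alpha$. Along a subsequence with $Q_n\to Q$, the second moments of $\nu_n$ are therefore bounded. Passing to a further subsequence, $\nu_n$ converges weakly to a measure $\nu$ of mass $3$. For bounded $t$ we have $L(\lambda-\lambda')=-2t\sin\alpha+O(1/L)$, and hence $Q\ge\int t^2\,d\nu$.

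Now $2\cos m\alpha=(U_m-U_{m-2})(\lambda)$ and $(4-\lambda^2)U_m=2U_m-U_{m+2}-U_{m-2}$. Consequently
\[
4\sin^2\alpha\,\big(\cos m(\alpha-\alpha')+\cos m(\alpha+\alpha')\big)=2(4-\lambda^2)\cos m\alpha\cos m\alpha'
\]
is a fixed linear combination of products $U_{m+r}(\lambda)U_{m+r'}(\lambda')$. Average over the integers $m\in[uL,u'L]$ and apply $\E_Y$. By Lemma~\ref{long}, the result tends to $0$. The average of $\cos m(\alpha+\alpha')$ is $O(1/(L\sin\alpha))$, so this term contributes $O(1/L)$. The other term converges to
\[
\frac1{u'-u}\int_u^{u'}\!\!\int\cos(st)\,d\nu(t)\,ds.
\]
This vanishes for all rational $1<u<u'$. By continuity, Lemma~\ref{bohman} applies to $\nu$, and it gives $Q\ge3\pi^2$.
\end{proof}

For the converse, we build a feasible point from short walks. Nonbacktracking polynomials were used in this way for the Lov\'asz theta function in~\cite{BKM}. The coefficients below are those of a Fej\'er--Korovkin kernel.

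\begin{lemma}\label{primal}
For every $\epsilon$, with high probability the value of \eqref{sdp} is at least
\[
nd\bigg(1-\frac{8\pi^2+o(1)}{(1-\zeta)^2D^2}\bigg).
\]
\end{lemma}

\begin{proof}
Put $m:=\lfloor(1-\zeta)D/4\rfloor$ and $k:=2m$.

\emph{The kernel.} Let $c_j:=\sqrt{2/(m+2)}\,\sin\frac{(j+1)\pi}{m+2}$, and define $r_\ell$ by
\[
g:=\Big(\sum_{j=0}^mc_jU_j\Big)^2=\sum_{\ell=0}^k(\ell+1)r_\ell U_\ell.
\]
The product rule gives $r_\ell\ge0$, $r_0=1$ and $r_1=\sum_jc_jc_{j+1}=\cos\frac\pi{m+2}$. Since $g$ is a probability density for the semicircle law, also $r_\ell\le1$. For $\alpha,\alpha'\in(0,\pi)$, direct integration shows that the mean of $U_\ell$ between $2\cos(\alpha+\alpha')$ and $2\cos(\alpha-\alpha')$ is $U_\ell(2\cos\alpha)U_\ell(2\cos\alpha')/(\ell+1)$. Taking the mean of $g\ge0$ gives
\begin{equation}\label{kernel}
1+\sum_{\ell=1}^kr_\ell U_\ell(\lambda)U_\ell(\lambda')\ge0\qquad\text{on }[-2,2]^2.
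\end{equation}

\emph{Short cycles.} Let $A_0$ be $A$ without the edges that lie on cycles of length at most $2k$, and put $t:=\lceil2/\zeta\rceil$. If a vertex loses at least $2t$ edges, then we can list $t$ such cycles through it, each with a new edge. Their union has $v$ vertices and $e\le2kt$ edges, with $e-v\ge t-1$. There are $(2kt)^{O(kt)}=n^{o(1)}$ such graphs up to isomorphism. Each has at most $n^{v-e}d^e\le n^{1-\zeta t}\le n^{-1}$ expected copies. So with high probability every vertex loses $O(1)$ edges. Then $A_0$ has degrees $d(1+\negl)$, and $\bar A:=A_0-pJ$ has norm at most $(2+\negl)\sqrt d$.

For $1\le\ell\le k$, put $\Delta_\ell:=N_\ell(A_0)$. Its row sums are $d^\ell(1+\negl)$. Since $A_0$ has girth greater than $2k$, the sum $\Delta:=\sum_{\ell=1}^k\Delta_\ell$ is a zero-one matrix with zero diagonal.

\emph{Centering.} Let $S:=\operatorname{diag}(A_0\one)-I$. Let $V_\ell$ and $\bar V_\ell$ be the Taylor coefficients of $(I-zA_0+z^2S)^{-1}$ and $(I-z\bar A+z^2S)^{-1}$, taken to be zero for $\ell<0$. The identity \eqref{ihara} for $A_0$ gives $\Delta_\ell=V_\ell-V_{\ell-2}$, so $V_\ell\one=d^\ell(1+\negl)$ entrywise. Since $\|S/d-I\|=\negl$, the contour argument of Lemma~\ref{cheb} gives
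\[
\|d^{-\ell/2}\bar V_\ell-U_\ell(\bar A/\sqrt d)\|=\negl,\qquad\|\bar V_\ell\|\le(\log n)^{O(1)}d^{\ell/2}.
\]
The resolvent identity reads
\[
\bar V_\ell=V_\ell-p\sum_{j=0}^{\ell-1}(V_j\one)(\bar V_{\ell-1-j}\one)^\top.
\]
Apply it to $\one$ and use $|\one^\top\bar V_j\one|\le n\|\bar V_j\|$. For $\ell\ge1$, this gives $\bar V_\ell\one=V_\ell\one-dV_{\ell-1}\one+\negl\cdot d^\ell=\negl\cdot d^\ell$ entrywise. Substituting back gives $\bar V_\ell=V_\ell-(1+\negl)d^\ell/n$ entrywise.

Let $\Pi:=I-J/n$. For $1\le\ell\le k$, put $F_\ell:=\Pi(\bar V_\ell-\bar V_{\ell-2}-\operatorname{diag}y)\Pi$, where $y$ is chosen to make the diagonal zero. The matrix $\bar V_\ell-\bar V_{\ell-2}$ has diagonal $O(d^\ell/n)$ and row sums $\negl\cdot d^\ell$. Also $(\Pi\operatorname{diag}(y)\Pi)_{ii}=(1-2/n)y_i+n^{-2}\sum_jy_j$. So $y$ exists and has entries $O(d^\ell/n)$. Thus $F_\ell$ is symmetric with zero diagonal and zero row sums, and
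\begin{equation}\label{F}
(F_\ell)_{ij}=(\Delta_\ell)_{ij}-(1+\negl)\frac{d^\ell}n\quad(i\ne j),\qquad\big\|d^{-\ell/2}F_\ell-\Pi U_\ell(\bar A/\sqrt d)\Pi\big\|=\negl.
\end{equation}

\emph{The feasible point.} Put $F:=\sum_\ell F_\ell$, and use primes for the same objects built from $B$. Define
\[
X:=\frac{J\otimes J}{n^2}+\frac{\Pi\otimes\Pi}{n-1}+\frac{1-D^{-3}}n\sum_{\ell=1}^k\frac{r_\ell}{d^\ell}F_\ell\otimes F'_\ell+\frac{F\otimes F'}{n^2}.
\]
The first two terms are the average of all permutations. The others vanish when $i=j$ or $a=b$, and their entries sum to zero. So $X$ satisfies the equality constraints. The last three terms act on the range of $\Pi\otimes\Pi$. By \eqref{kernel}, \eqref{F} and $\|F\otimes F'\|/n=\negl$, their sum is at least $(D^{-3}-\negl)/n$ times the identity on that range. Hence $X\succeq0$. For $i\ne j$ and $a\ne b$, \eqref{F} and $0\le r_\ell\le1$ give
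\[
n^2X_{ia,jb}\ge\Big[1-(1-D^{-3})(\Delta_{ij}+\Delta'_{ab})+\Delta_{ij}\Delta'_{ab}-\negl\Big]+(1-D^{-3})r_1\frac nd(\Delta_1)_{ij}(\Delta'_1)_{ab}.
\]
The bracket is at least $D^{-3}-\negl>0$. So $X$ is feasible, and its value is at least $(1-D^{-3})r_1nd(1-\negl)$. The lemma follows from $r_1=\cos\frac\pi{m+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $i\ne a$, the entry $(AB)_{ia}$ is binomial with mean at most $d^2/n=n^{-1+o(1)}$, so with high probability all these entries are at most $2$. Bernstein's inequality gives $(AB)_{ii}=(1-\epsilon+\negl)d$ for all $i$. If $\zeta$ is small enough in terms of $\eta$, then Lemma~\ref{theta} gives, with high probability,
\begin{equation}\label{gap}
z-\vartheta(A\otimes B)>d\Big(\big(\tfrac32\pi^2-\eta\big)D^{-2}-\epsilon\Big).
\end{equation}

(a) Let $\hat A,\hat B$ be the modified graphs, and let $A^+,B^+$ be the graphs of added edges. Every entry of $\hat A\hat B-AB$ has size at most $2\epsilon'd$, so $z$ decreases by at most $6\epsilon'd$. Entrywise, $\hat A\otimes\hat B\le A\otimes B+A^+\otimes J+J\otimes B^+$, so by \eqref{beta} the value of $\vartheta$ increases by at most $2\epsilon'd$. By \eqref{gap}, Theorem~\ref{det} applies to the modified graphs.

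(b) Fix any permutation $\rho$, and consider the variables $A_eB_{\rho(e)}$ over the unordered pairs $e$ with $\rho(e)\ne e$. Properly $3$-color the cycles of the action of $\rho$ on pairs. This splits the variables into three families of independent Bernoulli$(p^2)$ variables. Each family has sum at least $2n$ with probability at most $(d^2/n)^{2n}=n^{-(2-o(1))n}$. By a union bound, with high probability every permutation has value at most
\[
\langle A,B\rangle+12n=(1-\epsilon+\negl)nd.
\]
For small $\zeta$, this is less than the bound in Lemma~\ref{primal}.

(c) By Lemma~\ref{feas}, one edit changes the objective of any feasible point by at most $2$. A solution $X$ for the edited graphs therefore has $\langle A\otimes B,X^*-X\rangle\le4m$. The right side of \eqref{gap} exceeds $8d/D^2$, so Theorem~\ref{det} gives $\sum_i(1-x_{ii})\le mD^2/(2d)$. Hence at most $mD^2/d$ vertices have $x_{ii}\le1/2$.
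\end{proof}

\end{document}
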